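\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\boolw}{\mathrm{boolw}}
\newcommand{\lboolw}{\mathrm{lboolw}}
\newcommand{\Build}{\mathtt{Build}}
\newcommand{\family}{\mathcal{F}}

\title{The Parameterized Complexity of \\ Computing and Approximating Boolean-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boolean-width is a graph width measure that supports single-exponential dynamic programming for problems such as independent set and dominating set. It is bounded on the same graph classes as rank-width. Optimal rank decompositions can be found in fixed-parameter time, but for Boolean-width the known fixed-parameter approximation is exponential in the optimum.

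In this work, we give an algorithm that, in time $2^{2^{O(k)}}\cdot n^3$, either constructs a decomposition of Boolean-width at most $3k$ or correctly reports that the Boolean-width exceeds $k$. A second algorithm achieves width $2k$ in polynomial time for each fixed $k$. We show that this is optimal up to an additive constant: for each fixed integer $k\geq 29$, it is NP-hard to distinguish Boolean-width at most $k$ from Boolean-width at least $2k-28$. In particular, unless $\mathrm{P}=\mathrm{NP}$, computing Boolean-width exactly is not fixed-parameter tractable, and is not even in XP.
\end{abstract}

\section{Introduction}
\label{section:Introduction}

\subsection{Motivation}

A dynamic programming algorithm that has processed a set $A$ of vertices often needs to remember only one thing about a partial solution $S\subseteq A$, namely its neighborhood outside $A$. Bui-Xuan, Telle and Vatshelle \cite{BTV} turned this observation into a width measure. A graph has {\em Boolean-width} at most $k$ if its vertex set can be recursively split in two in such a way that each set arising in the process admits at most $2^k$ such neighborhoods. Given a decomposition of width $k$, maximum independent set and minimum dominating set can be solved in time $2^{O(k)}\cdot n^{O(1)}$. Furthermore, Boolean-width can be exponentially smaller than rank-width and cliquewidth \cite{BTV}. These algorithms need the decomposition as part of the input, which leads to the following problem.

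\begin{problem}[Computing Boolean-Width]
\label{problem:Main}
Given a graph of Boolean-width at most $k$, can one construct a decomposition of width at most $k$ in time $f(k)\cdot n^{O(1)}$, or at least in polynomial time for each fixed $k$? If not, can one construct a decomposition of width $O(k)$?
\end{problem}

The search for such algorithms goes back to the introduction of the measure \cite{BTV}; see also \cite{Vatshelle,SV}. The standard approach is to compute an optimal rank decomposition instead \cite{HO}. This guarantees only Boolean-width $O(4^k)$ \cite{BTV}, and we are not aware of any earlier guarantee that is subexponential in $k$. One difficulty is that the Boolean cut function is not submodular, so the general methods for branch decompositions \cite{OS06,OS07} do not apply.

\subsection{Our Results}

We answer both questions in Problem \ref{problem:Main}, the first in the negative (assuming $\mathrm{P}\neq\mathrm{NP}$) and the second in the affirmative.

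\begin{enumerate}
\item We give a fixed-parameter $3$-approximation algorithm (Theorem \ref{theorem:Three}). It is based on {\em sketches} (Definition \ref{definition:Sketch}), which record how a decomposition separates a bounded set of vertices. A sketch has a bounded number of cuts, so it can be found by finite-state dynamic programming. We show that unrelated sketches can be combined without the errors accumulating.
\item We give a $2$-approximation algorithm that runs in polynomial time for each fixed $k$ (Theorem \ref{theorem:Two}). Here a fixed-point computation is used to select sketches that partially agree with each other.
\item We show that for each fixed integer $k\geq 29$, it is NP-hard to distinguish graphs of linear Boolean-width at most $k$ from graphs of Boolean-width at least $2k-28$ (Theorem \ref{theorem:Hardness}). Consequently, recognizing graphs of Boolean-width at most $k$ is NP-complete, and the same holds for linear Boolean-width (Corollary \ref{corollary:Exact}).
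\end{enumerate}

Thus, unless $\mathrm{P}=\mathrm{NP}$, the best ratio achievable in polynomial time for each fixed $k$ is exactly $2$. We do not determine the best ratio achievable in fixed-parameter time, which lies between $2$ and $3$.

\subsection{Related Work}

S{\ae}ther and Vatshelle \cite{SV} proved that computing Boolean-width is NP-hard when $k$ is part of the input. Bergougnoux, Bonnet and Duron \cite{BBD} proved that recognizing graphs of mim-width at most $k$ is NP-complete for a fixed $k$. Classes of bounded mim-width may have unbounded rank-width, whereas Boolean-width at most $k$ implies rank-width at most $2^k$ \cite{BTV}. For rank-width itself, the exact problem is fixed-parameter tractable \cite{HO}. Heuristics for Boolean-width have been studied in \cite{HSTV}.

Our algorithms build a decomposition from the root down while maintaining a small boundary. This scheme is due to Robertson and Seymour \cite{RS}, and was adapted to symmetric submodular functions by Oum and Seymour \cite{OS06}. We control the boundary by isolating all of its representatives at once, which does not require submodularity. We also use iterative compression \cite{RSV}, dynamic programming over neighborhood classes in the style of \cite{CMR,BTV}, and the local consistency method from constraint satisfaction \cite{KV}.

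Our reduction encodes numbers as paths that must advance along a master path. Bodlaender and de Fluiter \cite{BF} used this idea to show that intervalizing four-colored graphs is NP-complete. To apply it here, we express forbidden overlaps by products of neighborhood counts, and we force every decomposition of small width to arrange the paths linearly. The only external result needed in our proofs is the strong NP-hardness of bin packing \cite{GJ}.

\section{Preliminaries}
\label{section:Preliminaries}

We let $[m]=\{1,\dots,m\}$. Graphs are finite and simple. Let $G=(V,E)$ be a graph with $n$ vertices. For $S\subseteq V$, we let $N(S)=\bigcup_{v\in S}N(v)$. For disjoint sets $A,B\subseteq V$, we define
$$u(A,B)=|\{N(S)\cap A\;:\;S\subseteq B\}|,\qquad u(A)=u(A,V\setminus A).$$
We call $u(A)$ the {\em cost} of $A$. Two vertices outside $A$ are {\em twins on $A$} if they have the same neighbors in $A$. A {\em class} of a set $Y$ is a maximal subset of $Y$ whose vertices are twins on $V\setminus Y$. A set $R\subseteq Y$ {\em represents} $Y$ if it meets every class of $Y$.

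The next proposition collects standard facts (see \cite{BTV,Vatshelle}). A proof is included in Appendix \ref{appendix:Basic}.

\begin{proposition}
\label{proposition:Basic}
Let $B$ and $B'$ be disjoint from $A$.
\begin{enumerate}
\item $u(A,B)=u(B,A)$, and $u(A,B)$ is monotone in both arguments.
\item $u(A,B\cup B')\leq u(A,B)\cdot u(A,B')$.
\item If every vertex of $B$ has a twin on $A$ in $B'$, then $u(A,B)\leq u(A,B')$.
\item The set $A$ has at most $u(A)$ classes.
\end{enumerate}
\end{proposition}

In particular, adding one vertex to either argument at most doubles $u(A,B)$.

A {\em decomposition} of a non-empty set $A\subseteq V$ is a rooted binary tree whose leaves are the vertices of $A$. We identify each node with the set of leaves below it. The {\em cost} of the decomposition is the maximum of $u(X)$ over its nodes $X$, measured in $G$, and its {\em width} is the binary logarithm of the cost. A decomposition of $G$ is a decomposition of $V$. The {\em Boolean-width} $\boolw(G)$ is the minimum width of a decomposition of $G$. The {\em linear Boolean-width} $\lboolw(G)$ is the minimum over decompositions whose nodes are the singletons and the non-empty prefixes of some ordering of $V$. Clearly, $\boolw(G)\leq\lboolw(G)$. By monotonicity, Boolean-width does not increase when passing to an induced subgraph.

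When $n\geq 2$, suppressing the root of a decomposition of $G$ yields an unrooted tree whose internal nodes have degree three. Each edge of this tree divides $V$ into two {\em sides}. By symmetry of $u$, the cost of the decomposition is the maximum cost of a side.

In Sections \ref{section:Sketches} and \ref{section:Approximation}, we let $k\geq 1$ and $K=\lfloor 2^k\rfloor$. Hence $\boolw(G)\leq k$ if and only if $G$ has a decomposition of cost at most $K$.

\section{Sketches of Decompositions}
\label{section:Sketches}

In this section, we define sketches and show how to compute them.

\begin{definition}[Sketch]
\label{definition:Sketch}
Let $Z\subseteq V$ with $|Z|\geq 2$. A sketch of $Z$ is a tree $T$ of maximum degree at most three with at most $4|Z|$ edges, together with a partition $(V_t)_{t\in V(T)}$ of $V$ into possibly empty parts, such that:
\begin{enumerate}
\item the parts at the leaves of $T$ are exactly the singletons $\{z\}$ with $z\in Z$;
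\item the parts at nodes of degree three are empty;
\item for each edge $e$ of $T$, both sides of $e$ have cost at most $K$.
\end{enumerate}
Here, a side of $e$ is the union of the parts in one component of $T-e$.
\end{definition}

Let $t$ be a node of degree two in a sketch. Then $V\setminus V_t$ is the disjoint union of two non-empty sides $Y_1$ and $Y_2$, one for each edge at $t$. An {\em interface} of $t$ is a pair $(R_1,R_2)$ where $R_i$ represents $Y_i$ and $|R_i|\leq K$. Interfaces exist by Proposition \ref{proposition:Basic}. Throughout, pairs of vertex sets are regarded as unordered. An edge {\em splits} a pair $(Z_1,Z_2)$ if $Z_1$ is contained in one of its sides and $Z_2$ in the other.

\begin{lemma}
\label{lemma:Existence}
Let $D$ be an unrooted decomposition of $G$ of cost at most $K$, and let $|Z|\geq 2$. Then $Z$ has a sketch all of whose sides are sides of $D$. Furthermore, each pair of non-empty subsets of $Z$ that is split by an edge of $D$ is split by an edge of this sketch.
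\end{lemma}
\begin{proof}
Let $D_Z$ be the minimal subtree of $D$ containing $Z$. Assign each vertex of $G$ to the closest node of $D_Z$. A leaf $z$ of $D_Z$ receives only $z$, and a node of degree three receives nothing. Now contract each maximal path of degree-two nodes of $D_Z$ into one node, and unite the corresponding parts. The resulting tree has at most $2(2|Z|-3)$ edges, and each has the same sides as in $D$. A contracted edge divides $Z$ in the same way as the two surviving edges at the ends of its path. Finally, an edge of $D$ that splits two non-empty subsets of $Z$ belongs to $D_Z$.
\end{proof}

In order to search for a sketch, we first fix its tree and the adjacency pattern of each of its cuts.

\begin{definition}[Template]
A template for $Z$ consists of a tree $T$ of maximum degree at most three, with leaf set $Z$ and at most $4|Z|$ edges, and of a bipartite graph $B_e$ for each edge $e$ of $T$. The two parts of $B_e$ are associated with the two components of $T-e$. Each part has at most $K$ vertices, and has cost at most $K$ in $B_e$.
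\end{definition}

A {\em label} consists of a node $t$ of $T$ and, for each edge $e$, a vertex $\tau_e$ in the part of $B_e$ associated with the component containing $t$. A {\em realization} of the template assigns a label $(t(v),(\tau_e(v))_e)$ to each $v\in V$ in such a way that the following conditions hold.
\begin{enumerate}
\item[(R1)] If $v\in Z$, then $t(v)=v$. Otherwise, $t(v)$ has degree two.
\item[(R2)] If $\tau_e(v)$ and $\tau_e(w)$ lie in different parts of $B_e$, then $v$ and $w$ are adjacent in $G$ if and only if $\tau_e(v)$ and $\tau_e(w)$ are adjacent in $B_e$.
\end{enumerate}

A realization defines a sketch with parts $V_t=\{v:t(v)=t\}$. Indeed, the bipartite graph between the sides of $e$ is obtained from $B_e$ by deleting and duplicating vertices, so both sides have cost at most $K$. Choosing one vertex for each value of $\tau_e$ gives representatives of both sides. Conversely, every sketch arises from a realization. To see this, take $B_e$ to be the bipartite graph between representatives of the two sides of $e$, and let $\tau_e$ send each vertex to a representative in its class, fixing the representatives.

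\begin{lemma}[Realization]
\label{lemma:Realization}
Suppose that a decomposition of $G$ of cost at most $q$ is given. After preprocessing in time $O(q^2n^2)$, the following task can be solved in time $2^{O(qK^2)}\cdot n$. Given a template for a set $Z$ with $|Z|\leq 2K+2$, and a list of permitted labels for each vertex, find a realization that respects the lists, or determine that none exists.
\end{lemma}

The proof is by dynamic programming with witnesses of $O(qK^2)$ bits, and is given in Appendix \ref{appendix:Realization}. Up to renaming, there are $2^{O(K^3)}$ templates for a set of size at most $2K+2$. Trying all of them yields the following.

\begin{corollary}
\label{corollary:FindSketch}
Suppose that a decomposition of $G$ of cost at most $2K^3$ is given and has been preprocessed. For each $Z$ with $2\leq |Z|\leq 2K+2$, one can in time $2^{O(K^5)}\cdot n$ either find a sketch of $Z$, with an interface for each node of degree two, or determine that $Z$ has no sketch.
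\end{corollary}

\section{Approximating Boolean-Width}
\label{section:Approximation}

\subsection{Frames}

Both algorithms recursively decompose sets whose adjacency to the rest of the graph is described by two small groups of vertices.

\begin{definition}[Frame]
A frame for $A\subseteq V$ is a pair $(Z_1,Z_2)$ of disjoint subsets of $V\setminus A$ such that:
\begin{enumerate}
\item $|Z_i|\leq K$ and $u(A,Z_i)\leq K$ for each $i\in\{1,2\}$;
\item every vertex of $V\setminus A$ has a twin on $A$ in $Z_1\cup Z_2$.
\end{enumerate}
\end{definition}

By Proposition \ref{proposition:Basic}, a set that has a frame has cost at most $K^2$. The pair $(\emptyset,\emptyset)$ is a frame for $V$. The next lemma is the reason why errors do not accumulate: once the vertices of a frame have been isolated by a sketch, that frame can be discarded.

\begin{lemma}[Splitting]
\label{lemma:Splitting}
Let $(Z_1,Z_2)$ be a frame for $A$, let $a,a'\in A$ be distinct, and let $(T,(V_t)_t)$ be a sketch of $Z_1\cup Z_2\cup\{a,a'\}$.
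\begin{enumerate}
\item Each set $A\cap V_t$ is a proper subset of $A$. If $t$ has degree two, then every interface of $t$ is a frame for $A\cap V_t$.
\item For each side $Y$ of the sketch, $u(A\cap Y)\leq K^3$. If $Y$ is disjoint from $Z_1$ or from $Z_2$, then $u(A\cap Y)\leq K^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
No part contains both $a$ and $a'$, so $A\cap V_t\neq A$. Let $t$ have degree two, and let $(R_1,R_2)$ be an interface of $t$, where $R_i$ represents the side $Y_i$. By monotonicity, $u(A\cap V_t,R_i)\leq u(Y_i)\leq K$.

Now let $v\notin A\cap V_t$. If $v\notin V_t$, then $v$ belongs to some $Y_i$, and hence has a twin on $V_t$ in $R_i$. Otherwise $v\notin A$, so $v$ has a twin $z$ on $A$ in $Z_1\cup Z_2$. The vertex $z$ lies at a leaf of the sketch, and therefore $z\notin V_t$. Thus $z$ has a twin $r$ on $V_t$ in $R_1\cup R_2$, and $v$ and $r$ are twins on $A\cap V_t$. This proves the first item.

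For the second item, let $A'=A\cap Y$. A vertex outside $A'$ lies outside $Y$ or outside $A$. Hence it has a twin on $A'$ in $(V\setminus Y)\cup Z_1\cup Z_2$. By Proposition \ref{proposition:Basic},
$$u(A')\;\leq\; u(A',V\setminus Y)\cdot u(A',Z_1\cap Y)\cdot u(A',Z_2\cap Y).$$
Each factor is at most $K$, and the factor corresponding to $Z_i$ equals $1$ if $Z_i\cap Y=\emptyset$.
\end{proof}

Given a non-empty set $A$ with a frame $(Z_1,Z_2)$, the procedure $\Build(A,Z_1,Z_2)$ operates as follows.
\begin{enumerate}
\item If $|A|=1$, return the decomposition with one node.
\item Choose distinct $a,a'\in A$, a sketch $(T,(V_t)_t)$ of $Z_1\cup Z_2\cup\{a,a'\}$, an interface for each node of degree two, and an edge $e$ of $T$. If there is no sketch, fail.
\item For each node $t$ of degree two with $A\cap V_t\neq\emptyset$, decompose $A\cap V_t$ recursively, using the interface of $t$ as its frame.
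\item Root $T$ at the midpoint of $e$. For each node $t$ of $T$, let $Y_t$ be the union of the parts at $t$ and at its descendants. Working upwards, construct a decomposition of each non-empty set $A\cap Y_t$, and finally of $A$.
\end{enumerate}

In the last step, $A\cap Y_t$ has at most one vertex if $t$ is a leaf. If $t$ has one child $s$, then it is the disjoint union of $A\cap V_t$ and $A\cap Y_s$. If $t$ has two children $s$ and $s'$, then it is the disjoint union of $A\cap Y_s$ and $A\cap Y_{s'}$. Similarly, $A$ is the disjoint union of its intersections with the two sides of $e$. In each case we join two decompositions under a new root, or keep one of them if the other set is empty.

By Lemma \ref{lemma:Splitting}, the recursive calls are legitimate and the procedure terminates. The sets on which it is called are distinct and form a laminar family, so there are fewer than $2n$ calls. Each $Y_t$ is a side of the sketch and is contained in a side of $e$. Therefore, Lemma \ref{lemma:Splitting} also gives the following.

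\begin{observation}
\label{observation:Build}
If $\Build(V,\emptyset,\emptyset)$ does not fail, then it returns a decomposition of $G$ of cost at most $K^3$. If in every call the chosen edge $e$ splits the frame, then the cost is at most $K^2$.
\end{observation}

\subsection{Ratio Three in Fixed-Parameter Time}

\begin{theorem}[Fixed-Parameter Approximation]
\label{theorem:Three}
Given an $n$-vertex graph $G$ and $k\geq 1$, one can in time $2^{2^{O(k)}}\cdot n^3$ either construct a decomposition of $G$ of width at most $3k$, or correctly report that $\boolw(G)>k$.
\end{theorem}
\begin{proof}
Let $V=\{v_1,\dots,v_n\}$ and $G_i=G[\{v_1,\dots,v_i\}]$. We successively construct decompositions of $G_1,\dots,G_n$ of cost at most $K^3$. The case of $G_1$ is trivial.

Given such a decomposition of $G_{i-1}$, join it with the leaf $v_i$ under a new root. The result is a decomposition of $G_i$ of cost at most $2K^3$. Using it and Corollary \ref{corollary:FindSketch} to find sketches, we run $\Build(V(G_i),\emptyset,\emptyset)$ in $G_i$. If the procedure fails, then Lemma \ref{lemma:Existence} implies that $\boolw(G_i)>k$, and hence $\boolw(G)>k$. Otherwise, by Observation \ref{observation:Build}, it returns a decomposition of $G_i$ of cost at most $K^3\leq 2^{3k}$.

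There are $n$ stages. Each consists of one preprocessing step and $O(n)$ calls, and each call takes time $2^{O(K^5)}\cdot n$.
\end{proof}

\subsection{Ratio Two in Polynomial Time}

To obtain ratio two, we need to choose each interface so that the next sketch can split it. We say that a pair of disjoint vertex sets of size at most $K$ is {\em small} if the two sets are both empty or both non-empty.

\begin{definition}[Stability]
Let $\family$ be a family of small pairs. A pair $(Z_1,Z_2)$ is supported by $\family$ if, for all distinct $a,a'\in V\setminus(Z_1\cup Z_2)$, there is a sketch of $Z_1\cup Z_2\cup\{a,a'\}$ such that:
\begin{enumerate}
\item some edge splits $(Z_1,Z_2)$;
\item every node of degree two has an interface in $\family$.
\end{enumerate}
The family $\family$ is stable if it supports each of its members.
\end{definition}

\begin{lemma}
\label{lemma:Stable}
If $n\geq 2$ and $\boolw(G)\leq k$, then some stable family contains $(\emptyset,\emptyset)$.
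\end{lemma}
\begin{proof}
Let $D$ be an unrooted decomposition of cost at most $K$, and let $\family$ consist of all small pairs that are split by an edge of $D$. It contains $(\emptyset,\emptyset)$. Given $(Z_1,Z_2)\in\family$ and $a,a'$, take the sketch from Lemma \ref{lemma:Existence}. Some edge of this sketch splits $(Z_1,Z_2)$. Each interface of a node $t$ is split by an edge at $t$, whose sides are sides of $D$. Hence every interface belongs to $\family$.
\end{proof}

\begin{theorem}[Approximation for Fixed Width]
\label{theorem:Two}
Given an $n$-vertex graph $G$ and $k\geq 1$, one can in time $2^{2^{O(k)}}\cdot n^{O(4^k)}$ either construct a decomposition of $G$ of width at most $2k$, or correctly report that $\boolw(G)>k$.
\end{theorem}
\begin{proof}
We may assume that $n\geq 2$. By Theorem \ref{theorem:Three}, we may also assume that a decomposition of cost at most $K^3$ is available.

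We first explain how to test whether $(Z_1,Z_2)$ is supported by a given family $\family$. For each choice of $a$ and $a'$, enumerate the templates for $Z_1\cup Z_2\cup\{a,a'\}$ in which each $B_e$ is the bipartite graph induced by $G$ between two disjoint subsets of $V$. There are $2^{O(K\log K)}\cdot n^{O(K^2)}$ of them. Keep only those in which some edge of the tree separates the leaves $Z_1$ from the leaves $Z_2$, and in which each node $t$ of degree two has the following property: if $e$ and $e'$ are the edges at $t$, then the parts of $B_e$ and $B_{e'}$ associated with the components not containing $t$ form a pair in $\family$.

For each remaining template, apply Lemma \ref{lemma:Realization} with lists requiring that $\tau_e(r)=r$ whenever $r$ is a vertex of $B_e$. In such a realization, (R2) implies that the parts of $B_e$ represent the sides of $e$, so we obtain a sketch with the two required properties. Conversely, any sketch with these properties arises in this way, by using its chosen interfaces as parts of the graphs $B_e$. These choices do not interfere, because each part of each $B_e$ is prescribed by at most one endpoint of $e$. Thus the test is correct, and it produces the sketches when they exist.

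Now start with the family of all $n^{O(K)}$ small pairs, and repeatedly delete a pair that is not supported by the current family. The final family $\family^*$ is stable. Since support is monotone in the family, no member of a stable family is ever deleted. If $(\emptyset,\emptyset)\notin\family^*$, then $\boolw(G)>k$ by Lemma \ref{lemma:Stable}.

Otherwise, run $\Build(V,\emptyset,\emptyset)$, maintaining the invariant that the frame belongs to $\family^*$. By stability, in each call we can choose a sketch, an edge that splits the frame, and interfaces in $\family^*$. By Observation \ref{observation:Build}, the result has cost at most $K^2\leq 2^{2k}$. The total running time is $2^{O(K^5)}\cdot n^{O(K^2)}$.
\end{proof}

\section{Hardness for Fixed Width}
\label{section:Hardness}

In this section, we show that Theorem \ref{theorem:Two} is optimal up to an additive constant.

\begin{theorem}[Hardness]
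\label{theorem:Hardness}
For each fixed integer $k\geq 29$, it is NP-hard to distinguish graphs $G$ with $\lboolw(G)\leq k$ from graphs $G$ with $\boolw(G)\geq 2k-28$.
\end{theorem}

We reduce from bin packing. An instance consists of positive integers $a_1,\dots,a_r$, a number of bins $b$, and a capacity $C$. A {\em packing} is a partition of $[r]$ into $b$ possibly empty sets, on each of which the numbers $a_i$ sum to at most $C$. Deciding whether a packing exists is NP-complete even when all numbers are written in unary \cite{GJ}. We fix an instance for the rest of the section.

\subsection{Strands and Placements}

We first define a system of disjoint paths, called {\em strands}. To distinguish them from the graph constructed later, we call their vertices {\em beads} and their edges {\em links}.

The {\em master strand} consists of $b$ {\em bins} and $b+1$ beads called {\em walls}. Walls and bins alternate, starting with a wall $L$ and ending with a wall $R$. Each bin consists of $2C+1$ {\em slots}, numbered $0,\dots,2C$, with one {\em separator} bead between each two consecutive slots. A slot consists of two consecutive beads, and its {\em parity} is the parity of its number. Walls and separators are called {\em dividers}.

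For each $i\in[r]$, there is an {\em item strand} consisting of $2a_i+1$ consecutive {\em triples} of beads, numbered $0,\dots,2a_i$. The middle bead of a triple is called a {\em mark}, and its parity is the parity of the number of the triple.

The following unordered pairs of beads, and no others, are said to {\em conflict}:
\begin{enumerate}
\item two beads at distance at least two on the same strand;
\item two beads on different item strands;
\item a wall and a bead of an item strand;
\item a mark and a separator;
\item a mark and a bead in a slot of the opposite parity.
\end{enumerate}

\begin{definition}[Placement]
\label{definition:Placement}
A placement is a map $p$ from the beads to the integers such that:
\begin{enumerate}
\item $p(L)<p(x)<p(R)$ for each bead $x\notin\{L,R\}$;
\item if $z$ conflicts with both ends of a link $xy$, then $p(z)$ is not in the closed interval with endpoints $p(x)$ and $p(y)$.
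\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma:PlacementPacking}
If a placement exists, then a packing exists.
\end{lemma}
\begin{proof}
Let $p$ be a placement. The {\em span} of a subpath with at least one link is the smallest closed interval containing the positions of its beads. The span is covered by the intervals of the links. Therefore, a bead that conflicts with every bead of the subpath is placed outside its span.

Suppose that $x,y,z$ occur in this order on a strand, at pairwise distance at least two. Then $p(x)$ is not in the closed interval between $p(y)$ and $p(z)$, and $p(z)$ is not in the closed interval between $p(x)$ and $p(y)$. Hence $p(y)$ lies strictly between $p(x)$ and $p(z)$. It follows that the positions of the dividers strictly increase from $L$ to $R$, and that the positions of the marks of each item strand are strictly monotone.

Assign each mark $z$ to the unique slot whose surrounding dividers $x$ and $x'$ satisfy $p(x)\leq p(z)<p(x')$. This slot has the same parity as $z$, since otherwise $z$ would conflict with all four beads from $x$ to $x'$. Every wall is placed outside the span of every item strand, so all marks of one item are assigned to the same bin. Furthermore, different item strands have disjoint spans, because each bead of one is placed outside the span of the other.

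Consider the items assigned to one bin, and list their marks by increasing position. The marks of each item appear consecutively, in their order on the strand or in the reverse order. Along the list, the slot number never decreases. Between consecutive marks of the same item it strictly increases, because the parity changes. Since slot numbers range from $0$ to $2C$, the numbers $2a_i$ of these items sum to at most $2C$.
\end{proof}

\subsection{Construction of the Graph}

Fix an integer $d\geq 2$. We define a graph $H$, and let $G$ be its complement. Costs are always measured in $G$.

Replace each bead by a sequence of $8d^2$ {\em cells}, and concatenate these sequences along each strand. Each cell contains one {\em center}, $d$ {\em track vertices} indexed by $[d]$, and some {\em tags}. A cell of $L$ or $R$ has $d$ tags, indexed by $[d]$. All other beads, and their cells, are called {\em ordinary}. An ordinary cell has $d^2$ tags, indexed by $[d]\times[d]$. The edges of $H$ are the following.
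\begin{enumerate}
\item The center of a cell is adjacent to all other vertices of that cell.
\item For each $i\in[d]$, the $i$-th track vertices of consecutive cells on a strand are adjacent. These edges are called {\em track edges}. They form $d$ paths along each strand, called {\em tracks}.
\item If $x$ and $y$ conflict, then every track vertex of $x$ is adjacent to every track vertex of $y$.
\item Every tag with index $(\alpha,\beta)$ is adjacent to all tags of $L$ with index $\alpha$, and to all tags of $R$ with index $\beta$.
\end{enumerate}

For fixed $d$, the construction takes polynomial time. Given $A\subseteq V$, the {\em row} of a vertex $v\in A$ is the set $N_H(v)\setminus A$. By taking complements in $V\setminus A$, we see that
\begin{equation}
\label{equation:Intersections}
u(A)=\Big|\Big\{\,\bigcap_{v\in S}\big(N_H(v)\setminus A\big)\;:\;S\subseteq A\Big\}\Big|,
\end{equation}
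where the intersection for $S=\emptyset$ is $V\setminus A$. We say that an edge, a cell, a group of beads or a strand is {\em cut} by $A$ if it has vertices both inside and outside $A$.

\subsection{From Packings to Decompositions}

\begin{lemma}
\label{lemma:Completeness}
If a packing exists, then there is an ordering of $V$ in which every prefix has cost at most $2^{14}d$.
\end{lemma}
\begin{proof}
Suppose that a bin receives the items $i_1,\dots,i_s$. Assign triple $j$ of item $i_h$ to slot
$$2(a_{i_1}+\dots+a_{i_{h-1}})+j$$
of this bin. This slot exists and has the parity of $j$. Order the beads by following the master strand and inserting each triple between the two beads of its slot. If two triples share a slot, the triple of the earlier item comes first. Replace each bead by its cells, in order, and each cell by its vertices, in any order.

Let $A$ be a prefix of this ordering. It cuts at most one cell and at most one item strand. It also cuts at most one edge of each track, and hence at most $2d$ track edges in total. Call a bead {\em active} if it contains an end of a cut track edge.

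We claim that no two active beads conflict. On a single strand, the cut track edges lie within three consecutive cells, and therefore within two consecutive beads. Any conflict between the master strand and an item strand involves a wall or a mark. If a wall is active, then $A$ cuts the group consisting of that wall and its neighbors on the master strand. These beads are consecutive in our ordering, and each item strand lies entirely before or entirely after them. So no item strand is cut. If a mark is active, then its triple is cut. The active master beads are then the two beads of its slot, which do not conflict with any bead of the triple. The other active item beads are neighbors of the mark, and so belong to the triple. This proves the claim.

If a cell is cut, delete its center. We count the intersections in (\ref{equation:Intersections}) for the remaining graph, and double the result to account for the deleted vertex. Now every cut edge of $H$ joins two tags or two track vertices, and the rows of centers are empty.

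\medskip\noindent{\bf Rows of tags.} Recall that $L$ comes first in the ordering and $R$ comes last. The row of a tag of $L$ with index $\alpha$ consists of the ordinary tags outside $A$ with first index $\alpha$. The row of an ordinary tag with index $(\alpha,\beta)$ consists of the tags of $R$ outside $A$ with index $\beta$. The row of a tag of $R$ is empty. Thus there are at most $2d$ distinct non-empty rows of tags. They are pairwise disjoint, and are disjoint from the rows of track vertices.

\medskip\noindent{\bf Rows of track vertices.} For a track vertex $v\in A$, let $F(v)$ be the set of track vertices outside $A$ whose beads conflict with the bead of $v$. The row of $v$ consists of $F(v)$ and possibly the successor of $v$ on its track.

There are at most $11$ distinct sets $F(v)$. Indeed, apart from the last two master beads meeting $A$, every master bead meeting $A$ conflicts with all master beads meeting $V\setminus A$. Its conflicts with item beads depend only on whether it is a wall, a separator, a bead of an even slot, or a bead of an odd slot. This gives at most $2+4$ sets. Similarly, apart from the last two beads meeting $A$ on the cut item strand, every item bead meeting $A$ conflicts with all item beads meeting $V\setminus A$. Its conflicts with master beads depend only on whether it is an even mark, an odd mark, or neither. This gives at most $2+3$ further sets.

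Let $S\subseteq A$ be a non-empty set of track vertices. The intersection of their rows contains $\bigcap_{v\in S}F(v)$, and each additional element is the successor of a vertex of $S$ along a cut track edge. Suppose that there are two additional elements $w\neq w'$, which are the successors of $v,v'\in S$ respectively. Since $w$ lies in the row of $v'$ and differs from $w'$, we have $w\in F(v')$. So the beads of $w$ and $v'$ conflict. Both are active, which contradicts the claim. Hence there is at most one additional element, and such sets $S$ give at most $(2^{11}-1)(2d+1)$ intersections.

\medskip Every other intersection is the row of a tag, the empty set, or the whole complement of $A$. Therefore,
$$u(A)\;\leq\;2\cdot\big((2^{11}-1)(2d+1)+2d+2\big)\;\leq\;2^{14}d.$$
\end{proof}

\subsection{From Decompositions to Placements}

An {\em $m$-matching across $A$} consists of vertices $v_1,\dots,v_m\in A$ and $w_1,\dots,w_m\notin A$ such that $v_i$ and $w_j$ are adjacent in $H$ if and only if $i=j$. The vertices $v_i$ have distinct rows, so in this case $u(A)\geq m$.

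\begin{lemma}
\label{lemma:CheapCuts}
Let $u(A)<d^2$.
\begin{enumerate}
\item In each bead, fewer than $2d^2$ cells are cut by $A$.
\item If $V\setminus A$ contains a cell of $L$ and a cell of $R$, then $A$ contains no ordinary cell.
\item Let $xy$ be a link, and let $z$ conflict with both $x$ and $y$. Then it is not the case that $A$ contains a cell of $x$ and a cell of $z$, while $V\setminus A$ contains a cell of $y$ and a cell of $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $2d^2$ cells of a bead are cut. Among them, there are $d^2$ pairwise non-consecutive cells. Each is connected in $H$, and hence contains a cut edge. There are no edges of $H$ between these cells, so we obtain a $d^2$-matching across $A$. This proves the first item.

For the second item, the $d^2$ tags of an ordinary cell contained in $A$ would have distinct rows.

For the third item, suppose that the four cells exist. Each of the $d$ tracks has a cut edge between the given cells of $x$ and $y$. Since $x$ and $y$ do not conflict, different tracks are non-adjacent within these two beads. So these edges form a $d$-matching $(v_i,w_i)_{i\in[d]}$ across $A$. In the same way, the tracks inside $z$ contain a $d$-matching $(v'_j,w'_j)_{j\in[d]}$ across $A$. Every vertex of the first matching is adjacent in $H$ to every vertex of the second. Therefore, among the vertices $w_1,\dots,w_d,w'_1,\dots,w'_d$, the intersection of the rows of $v_i$ and $v'_j$ contains exactly $w_i$ and $w'_j$. By (\ref{equation:Intersections}), $u(A)\geq d^2$, a contradiction.
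\end{proof}

\begin{lemma}
\label{lemma:Soundness}
If $G$ has a decomposition of cost less than $d^2$, then a placement exists.
\end{lemma}
\begin{proof}
Let $D$ be the unrooted form of the decomposition. By Lemma \ref{lemma:CheapCuts}.1, each edge of $D$ has a side that contains a cell of $L$. Direct each edge towards such a side, and let $t_L$ be a node with no outgoing edge. This node is not a leaf, because a cell has more than one vertex. For every edge $e$ of $D$, the side of $e$ towards $t_L$ includes the side towards $t_L$ of some edge incident with $t_L$, and hence contains a cell of $L$. Define $t_R$ in the same way for $R$.

Let $t_0,\dots,t_m$ be the path from $t_L=t_0$ to $t_R=t_m$, where for now we allow $m=0$. For $j\in[m]$, let $A_j$ be the side of $t_{j-1}t_j$ towards $t_L$. Then $A_j$ contains a cell of $L$, and $V\setminus A_j$ contains a cell of $R$. Set $A_0=\emptyset$ and $A_{m+1}=V$.

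For each $j\in[m+1]$, the set $A_j\setminus A_{j-1}$ is the union of at most three sides, corresponding to the edges at $t_{j-1}$ that leave the path. The complement of each such side contains a cell of $L$ and a cell of $R$. By the first two items of Lemma \ref{lemma:CheapCuts}, each such side meets fewer than $2d^2$ cells of any ordinary bead.

For an ordinary bead $x$, let $p(x)$ be the least $j\in[m+1]$ such that $A_j$ contains a cell of $x$. The set $A_{p(x)-1}$ contains no cell of $x$, so it meets fewer than $2d^2$ of them. Hence $A_{p(x)}$ meets fewer than $8d^2$ cells of $x$, and its complement contains a cell of $x$. In particular, $p(x)\in[m]$. Set $p(L)=0$ and $p(R)=m+1$. Then the first condition of Definition \ref{definition:Placement} holds. Moreover, for every bead $x$ and every $j\in[m]$:
\begin{itemize}
\item if $p(x)\leq j$, then $A_j$ contains a cell of $x$;
\item if $p(x)\geq j$, then $V\setminus A_j$ contains a cell of $x$.
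\end{itemize}

Suppose that $z$ conflicts with both ends of a link $xy$, and that $p(x)\leq p(z)\leq p(y)$. Since $z$ differs from $x$ and $y$, it is neither $L$ nor $R$, and so $p(z)\in[m]$. The set $A_{p(z)}$ now contradicts Lemma \ref{lemma:CheapCuts}.3. Therefore, $p$ is a placement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Hardness}]
Apply the construction with $d=2^{k-14}$. If a packing exists, then $\lboolw(G)\leq k$, by Lemma \ref{lemma:Completeness} and because singletons have cost at most $2$. If no packing exists, then by Lemmas \ref{lemma:PlacementPacking} and \ref{lemma:Soundness}, every decomposition of $G$ has cost at least $d^2=2^{2k-28}$.
\end{proof}

\begin{corollary}
\label{corollary:Exact}
For each fixed integer $k\geq 29$, deciding whether $\boolw(G)\leq k$ is NP-complete, and so is deciding whether $\lboolw(G)\leq k$.
\end{corollary}
\begin{proof}
Hardness follows from Theorem \ref{theorem:Hardness}, since $2k-28>k$ and $\boolw(G)\leq\lboolw(G)$. For membership in NP, guess a decomposition. For each of its nodes, generate the unions of neighborhoods by adding one vertex at a time, and reject as soon as more than $2^k$ distinct unions appear.
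\end{proof}

\section{Conclusion and Future Directions}
\label{section:Conclusion}

We have shown that Boolean-width admits a constant-factor approximation in fixed-parameter time, although deciding whether it is at most $29$ is NP-complete. If the running time is only required to be polynomial for each fixed $k$, then width $2k$ can be guaranteed, and width less than $2k-28$ cannot, unless $\mathrm{P}=\mathrm{NP}$.

Several questions remain. The first is whether ratio two can be achieved in fixed-parameter time. Our algorithm for this ratio stores a stable family explicitly, and that family may have $n^{\Theta(2^k)}$ members. The second is to find the smallest $k$ for which recognition is NP-complete; we have not optimized the constant in Lemma \ref{lemma:Completeness}. Finally, the procedure $\Build$ uses branching in an essential way, and therefore does not yield an approximation algorithm for linear Boolean-width.

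\appendix

\section{Proof of Proposition \ref{proposition:Basic}}
\label{appendix:Basic}

Consider the pairs $(P,Q)$ with $P\subseteq A$, $Q\subseteq B$ and no edge between $P$ and $Q$, that are maximal under componentwise inclusion. Such a pair satisfies $P=A\setminus N(Q)$ and $Q=B\setminus N(P)$, so it is determined by the union $N(Q)\cap A$. Conversely, for each $S\subseteq B$, setting $P=A\setminus N(S)$ and $Q=B\setminus N(P)$ gives a maximal pair with $N(Q)\cap A=N(S)\cap A$. Hence $u(A,B)$ is the number of maximal pairs, which is symmetric in $A$ and $B$. Monotonicity in $B$ follows from the definition, and monotonicity in $A$ follows by symmetry.

For the second item, if $S\subseteq B\cup B'$, then $N(S)\cap A$ is determined by $N(S\cap B)\cap A$ and $N(S\cap B')\cap A$. For the third, replacing each vertex of $S\subseteq B$ by a twin in $B'$ does not change $N(S)\cap A$. For the fourth, vertices in different classes of $A$ have different neighborhoods in $V\setminus A$, and each of these neighborhoods is counted by $u(V\setminus A,A)=u(A)$. $\square$

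\section{Proof of Lemma \ref{lemma:Realization}}
\label{appendix:Realization}

Each node $X$ of the given decomposition has at most $q$ classes. Suppose that $X$ has children $X_1$ and $X_2$. Then each class of $X_i$ is contained in a class of $X$. Furthermore, between a class of $X_1$ and a class of $X_2$, either all edges are present or none is. We compute these containments and adjacencies from the leaves to the root, keeping one vertex from each class. At each node, it suffices to compare the neighborhoods of at most $2q$ vertices. The total time is $O(q^2n^2)$.

Now fix a template and the lists. We enforce (R1) by removing labels from the lists. A labeling of a node $X$ is {\em valid} if it respects the lists and satisfies (R2) for all pairs of vertices in $X$. Its {\em witness} is the set
$$\{(Q,e,\tau_e(v))\;:\;Q\mbox{ is a class of }X,\ v\in Q,\ e\in E(T)\}.$$
The tree $T$ has $O(K)$ edges, and each $B_e$ has at most $2K$ vertices. Hence a witness can be encoded with $O(qK^2)$ bits. For each node, we compute the set of all witnesses of its valid labelings.

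At a leaf, we try each permitted label. There are $2^{O(K\log K)}$ labels. At a node $X$ with children $X_1$ and $X_2$, we consider each pair of witnesses $W_1$ for $X_1$ and $W_2$ for $X_2$. Call the pair {\em compatible} if the following holds for all $(Q_1,e,x_1)\in W_1$ and $(Q_2,e,x_2)\in W_2$ with $x_1$ and $x_2$ in different parts of $B_e$: the vertices $x_1$ and $x_2$ are adjacent in $B_e$ if and only if all edges between $Q_1$ and $Q_2$ are present.

The union of valid labelings of $X_1$ and $X_2$ is valid exactly when their witnesses are compatible. In that case, its witness is obtained from $W_1\cup W_2$ by replacing each class with the class of $X$ that contains it. By induction, we obtain exactly the witnesses of the valid labelings at every node.

A realization respecting the lists exists if and only if the root has a witness, and it can be recovered by storing one derivation of each witness. There are fewer than $2n$ nodes, and each is processed in time $2^{O(qK^2)}$. $\square$

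\end{document}
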